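# Exact reentrance window and stability of the uniform superfluid in single component dipolar Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the zero temperature pair mass of a three-dimensional single component dipolar Fermi gas in the $G_0G$ pairing fluctuation theory. A sign change of this mass, found numerically with a separable interaction, has been taken to imply a reentrant $T_c$ and a pair density wave (PDW). In the dilute limit of the separable model, we show that the mass is negative in exactly one universal window, $0.347<1/k_Fa<0.779$, with $m/M_z^*=-46/63$ at $\mu=0$. For $\mu\le0$, however, the uniform superfluid still minimizes the BCS energy against modulations of any amplitude and direction. With the unseparated dipole-dipole interaction, the mass anomaly itself disappears at low density. This holds for all $\mu\le 0$, and for $\mu>0$ under an explicit nondegeneracy condition on the gap.

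## I. Introduction

Degenerate Fermi gases of magnetic atoms and polar molecules [1] make it possible to pair identical fermions through the dipole-dipole interaction (DDI). At weak coupling this gives a $p_z$-wave superfluid [2]. Much less is established at intermediate coupling, where the chemical potential $\mu$ changes sign.

Che, Wang and Chen [3] studied this regime with the $G_0G$ theory [4] and a separable approximation to the DDI. They found numerically that the pair mass $M_z^*$ along the dipoles turns negative, so that $T_c$ vanishes over a range of couplings. They identified the ground state there as a PDW and attributed it to the long range of the DDI. The same criterion was used for mixed-dimensional gases [5]. It had earlier prompted the suggestion that the BCS-Leggett state fails wherever the mass is negative [6].

Other work bears on this question without settling it. A negative pair rigidity was traced to the nodal regions of a two-dimensional $d$-wave model, whose vertex depends on the total pair momentum [7]. Translation invariance of the BCS state is proven for singlet pairing when the Fourier transform of the potential is nonpositive, and for certain radial potentials near $T_c$ [8,9]. Short-range $p$-wave resonances are narrow at low density [10], and resonant dipoles have been argued to behave similarly [11].

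In this paper we derive an exact expression for the $T=0$ pair mass of the $G_0G$ theory, valid for separable and nonseparable interactions. It leads to three results.

(i) In the dilute limit of the separable model, $M_z^*<0$ in one and only one interval of couplings. We obtain its boundaries without free parameters and show that the in-plane mass is always positive.

(ii) For $\mu\le0$, which includes part of this interval, no modulated BCS state of that model lies below the uniform one. A negative $G_0G$ mass therefore does not imply a mean-field PDW.

(iii) For the unseparated DDI at any fixed coupling, resonance included, $M^*/2m-1=O[(k_Fr_0)^{3/2}]$ for $\mu\le0$, where $r_0$ is the short-distance cutoff. For $\mu>0$ the pair stiffness is positive at low density unless the gap is exponentially small on the Fermi surface, in a sense specified below.

The negative mass comes from a term quadratic in the momentum gradient of the gap. In the dilute limit the separable gap is proportional to $\cos\theta_{\bf k}$, whose gradient grows as $1/k$ at small $k$. The gap generated by the DDI itself has a bounded gradient, which is small in a dilute gas.

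## II. Theoretical Formalism

We take $\hbar=2m=1$ and unit volume, with $\xi_{\bf k}=k^2-\mu$ and $n=k_F^3/6\pi^2$. As in Ref. [3], Hartree-Fock terms are omitted and the DDI is regularized as

$$V({\bf r})=d^2\,\frac{1-3\cos^2\theta_{\bf r}}{r^3}\,F(k_0r),\qquad F(s)=1-e^{-s}\Big(1+s+\frac{s^2}{2}\Big).\tag{1}$$

Here $k_0=1/r_0$, and the dipole length is $D=md^2/2$. The separable model of Ref. [3] replaces Eq. (1) by $V_{\bf kk'}=g\varphi_{\bf k}\varphi_{\bf k'}$, with

$$\varphi_{\bf k}=\cos\theta_{\bf k}\sqrt{R(k/k_0)},\qquad R(\eta)=\frac1{2\eta^2}\Big[1-\frac{\ln(1+4\eta^2)}{4\eta^2}\Big].\tag{2}$$

A bound state appears in this model at $g_c=-36\pi/k_0$.

At $T=0$ the dressed propagator $G$ has the BCS form, with $E_{\bf k}=(\xi_{\bf k}^2+\Delta_{\bf k}^2)^{1/2}$, $v^2=1-u^2=(1-\xi/E)/2$, and

$$\Delta_{\bf k}=-\sum_{\bf k'}V_{\bf kk'}\frac{\Delta_{\bf k'}}{2E_{\bf k'}},\qquad n=\sum_{\bf k}v_{\bf k}^2 .\tag{3}$$

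We consider the $p_z$ state, in which $\Delta_{\bf k}$ is real, axially symmetric and odd in $k_z$. The frequency sum of $GG_0$ at pair energy and momentum $Q=(\Omega,{\bf q})$ is

$$\Pi_Q({\bf p})=\frac{u_{\bf p}^2\,\theta(\xi_{\bf p-q})}{E_{\bf p}+\xi_{\bf p-q}-\Omega}+\frac{v_{\bf p}^2\,\theta(-\xi_{\bf p-q})}{E_{\bf p}-\xi_{\bf p-q}+\Omega}.$$

A pole of the $T$-matrix is an odd solution of $\psi_{\bf k}=-\sum_{\bf k'}V_{\bf kk'}\Pi_Q({\bf k'}+{\bf q}/2)\psi_{\bf k'}$. At $Q=0$ it is $\psi=\Delta$, which we take to be nondegenerate. Only the part of $\Pi_Q$ even in ${\bf k}'$ acts between odd functions, and this part is even in $\bf q$. First-order perturbation theory therefore gives the pole to order $\Omega$ and $q^2$, as the solution of $\chi(Q)=\chi(0)$, where

$$\chi(Q)=\sum_{\bf p}\Delta^2_{{\bf p-q}/2}\,\Pi_Q({\bf p}).\tag{4}$$

For the separable model this is the pole condition of Ref. [3].

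Define $\sigma={\rm sgn}\,\xi$, $w=\Delta/(E+|\xi|)$ and $n_0=\sum_{\bf k}\theta(-\xi_{\bf k})$. Then

$$\frac{\Delta}{E}=\frac{2w}{1+w^2},\qquad\frac{|\xi|}{E}=\frac{1-w^2}{1+w^2},\qquad v^2-\theta(-\xi)=\frac{\sigma w^2}{1+w^2}=\frac{\sigma\Delta^2}{2E(E+|\xi|)} .$$

The last identity gives $\partial_\Omega\chi=n-n_0$ at $Q=0$. Hence

$$\chi(Q)-\chi(0)\simeq(n-n_0)\Omega-B_\perp q_\perp^2-B_zq_z^2,\qquad \frac{m}{M_i^*}=\frac{B_i}{n-n_0}.\tag{5}$$

We call $B_i$ the pair stiffness. Following Refs. [3,6], we define the reentrance window by $B_z<0$ at $T=0$.

To find $B_i$, write the static kernel as

$$\Pi=\frac{1+(\xi_{\bf p}-\xi_{\bf p-q})\,h(\xi_{\bf p-q})}{2E_{\bf p}},\qquad h(y)=\frac{{\rm sgn}\,y}{E_{\bf p}+|y|}.$$

Take $\bf q$ along axis $i$, and let a prime denote $\partial/\partial k_i$. We use $\xi_{\bf p}-\xi_{\bf p-q}=q\xi'-q^2$, $dh/dy=2\delta(y)/E-(E+|y|)^{-2}$ and $\sum\xi'^2\delta(\xi)=2n_0$. The $q^2$ term of Eq. (4) then gives

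$$B_i=n+n_0+\sum_{\bf k}\frac1{2E}\Big[\sigma w\,\xi'\Delta'-w^2\xi'^2-\frac18(\Delta^2)''\Big].\tag{6}$$

Near a nodal line the integrand grows no faster than $1/E$, which is integrable for the gaps considered below.

Two integrations by parts make the structure of Eq. (6) clearer. The first is

$$\sum\frac{(\Delta^2)''}{E}=\sum\frac{2\Delta\Delta'(\xi\xi'+\Delta\Delta')}{E^3}.$$

The second uses $f=\theta(-\xi)+\sigma w^2/2$, which is continuous across the Fermi surface. Since $w'=[(1-w^2)\Delta'-2\sigma w\xi']/2E$,

$$\sum f=-\frac12\sum\xi'f'=\sum\frac{1}{2E}\Big[w^2\xi'^2-\frac{\sigma}{2}w(1-w^2)\xi'\Delta'\Big].$$

We eliminate the $\xi'^2$ term of Eq. (6) with this relation, and use $(n+n_0)/2-\sum f=-\sum\sigma w^4/[2(1+w^2)]$. The result is

$$B_i=\frac{n+n_0}{2}+\sum_{\bf k}\frac{\Delta^2}{16E^3}\Big[\sigma w(4+3w^2+w^4)\,\xi'\Delta'-\sigma(1+w^2)^2w\Delta-2\Delta'^2\Big].\tag{7}$$

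For $\mu\le0$, the first term alone gives $M^*=2m$. The last term in the bracket is always nonpositive.

## III. Analytical Results and Discussions

*The reentrance window.* We begin with the separable model, $\Delta_{\bf k}=\Delta_0\varphi_{\bf k}$, in the dilute limit $k_0/k_F\to\infty$. Since $R(0)=1$ and $|\nabla\varphi|\le{\rm const}/k$ uniformly in $k_0$, the limit may be taken inside Eq. (7). Thus $|\Delta_{\bf k}|=\Delta_0x$, with $x=|\cos\theta_{\bf k}|$. We set $\Delta_0=1$ for now.

Let $b_i=2\pi^2B_i$ and $\nu=2\pi^2n_0=\theta(\mu)\mu^{3/2}/3$. Define the radial integrals

$$J=\int_0^\infty\frac{dk}{E},\qquad N=\int_0^\infty k^2[v^2-\theta(-\xi)]\,dk,\qquad U=\int_0^\infty\frac{k^4(E-|\xi|)^2}{E}\,dk .$$

The azimuthal averages of $k^2\partial_{k_z}^2x^2$ and $k^2\partial_{k_x}^2x^2$ are $2(1-x^2)(1-4x^2)$ and $2x^2(1-2x^2)$. Equation (6) then becomes

$$b_z=2\nu+\int_0^1\Big[(3-2x^2)N-2U-\tfrac18(1-x^2)(1-4x^2)J\Big]dx,$$

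$$b_\perp=2\nu+\int_0^1\Big[x^2N-(x^{-2}-1)U-\tfrac18x^2(1-2x^2)J\Big]dx .$$

Both $N$ and $U$ vanish at $x=0$. Differentiating in $x$ and integrating by parts in $k$ gives $\partial_xN=xJ/4$ and $\partial_xU=3x(N+\nu)$. We substitute these relations and exchange the order of integration, obtaining

$$b_i=\nu+\int_0^1P_i(x)J\,dx,\qquad 2\pi^2(n-n_0)=\frac14\int_0^1x(1-x)J\,dx,\tag{8}$$

with

$$P_z=\frac{(1-x)(20x^3+2x^2+5x-3)}{24},\qquad P_\perp=\frac{x(10x^3-18x^2+15x-4)}{24}.$$

In particular $n>n_0$, so $M_i^*$ has the sign of $b_i$. In the BEC limit $J$ is independent of $x$. Both polynomials integrate to $1/48$, which returns $M_i^*=2m$.

At $\mu=0$ we have $J\propto x^{-1/2}$. The integrals of $P_z$, $P_\perp$ and $x(1-x)/4$ against $x^{-1/2}$ are $-46/945$, $13/756$ and $1/15$. Therefore

$$\frac m{M_z^*}=-\frac{46}{63},\qquad\frac m{M_\perp^*}=\frac{65}{252}\qquad(\mu=0).\tag{9}$$

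Equation (7) gives the same value, as $m/M_z^*=\frac12+\frac{11}{63}-\frac1{14}-\frac43$. The sign is set by the $\Delta'^2$ term.

For general $\mu$, scaling gives $J=x^{-1/2}j(\mu/x)$. The radial integrals are elliptic, as in the $s$-wave crossover [12], but a differential equation is more useful here. The function $J$ is the potential of a line charge in the cylindrical coordinates $(x,\mu)$, so it is harmonic. This gives

$$(1+u^2)\ddot j+2u\dot j+\tfrac14j=0,\qquad j_{l+2}=-\frac{(l+1/2)^2}{(l+1)(l+2)}\,j_l ,\tag{10}$$

where dots denote $d/du$ and $j=\sum j_lu^l$. Direct integration gives $j_0=\Gamma(1/4)^2/4\sqrt\pi=1.85407$ and $j_1=\pi/4j_0$. The quantity $j^2+4(1+u^2)\dot j^2$ has derivative $-8u\dot j^2$ and is thus maximal at $u=0$. It follows that

$$0<j<2.04,\qquad|\dot j|<1.02 .\tag{11}$$

We also need the moments $Y_r=\int_0^1x^rJ\,dx$. For $-1<r<-1/2$, write $\int_0^1=\int_0^\infty-\int_1^\infty$. The first piece is a product of beta functions, and the second can be integrated term by term for $|\mu|\le1$. Continuation in $r$ gives

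$$Y_r=\sum_l\frac{j_l\,\mu^l}{r+\frac12-l}+\frac{2^{r-1}}{\sqrt\pi}\,\Gamma\Big(\frac{r+1}2\Big)^2\Gamma\Big(-r-\frac12\Big)|\mu|^{r+1/2}\times\begin{cases}\cos(\pi r/2),&\mu<0,\\-\sin(\pi r/2),&\mu>0.\end{cases}\tag{12}$$

Consequently, for $|\mu|\le1$,

$$b_z=\sum_l\beta_l\mu^l+\begin{cases}\pi\big(\frac18|\mu|^{1/2}-\frac1{30}|\mu|^{5/2}+\frac8{63}|\mu|^{9/2}\big),&\mu<0,\\[2pt]-\frac19\mu^{3/2}+\frac{16}{35}\mu^{7/2},&\mu>0,\end{cases}\tag{13}$$

where

$$\beta_0,\dots,\beta_5=-0.09025,\ \ 0.37923,\ \ 0.15451,\ -0.16238,\ -0.38397,\ \ 0.11181 .$$

The inverse mass thus has a square-root cusp on the BEC side of $\mu=0$.

The remainder of the series is small. For $l\ge6$, Eq. (10) gives $l|j_l|<0.52$. Also, $\beta_l/j_l=-\int_1^\infty P_z\,x^{-l-1/2}dx$, and $0\le-P_z\le\frac98(x^4-x^3)$ for $x\ge1$. The resulting sum telescopes, so $\sum_{l\ge6}l|\beta_l|<0.39$.

We now show that $b_z$ has exactly one zero on each side of $\mu=0$. Note that $P_z$ changes sign once on $(0,1)$, from negative to positive, at $x_0<0.37$, and that $P_z\ge-1/8$.

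For $0\le\mu\le1$, Eq. (13) gives

$$\frac{db_z}{d\mu}\ge\Big(0.379-\frac{\sqrt\mu}6\Big)+(0.309\mu-0.488\mu^2)+(1.6\mu^{5/2}-1.536\mu^3)+(0.559-0.39)\mu^4>0 .$$

For $\mu\ge1$, Eqs. (8) and (11) give $b_z\ge\frac13-2.04\sqrt{0.37}/4>0$. Since $b_z(0)<0$, there is exactly one positive zero.

For $\mu<0$, consider $\rho(u)=u\dot j/j$ at $u<0$. The integral $J$ increases with $\mu$ and decreases with $x$, so $-1/2<\rho<0$. Also $\rho\to-1/2$ as $u\to-\infty$. By Eq. (10),

$$\frac{d\rho}{d\ln|u|}=\rho(1-\rho)-\frac{u^2}{1+u^2}\Big(2\rho+\frac14\Big).$$

At a stationary point we must have $2\rho+1/4<0$, and differentiating again shows that the point is a strict minimum. Beyond it, $\rho$ could never decrease to $-1/2$. Hence there is no stationary point, and $\rho(\mu/x)$ increases with $x$. At any zero of $b_z$ we then have

$$\mu\frac{db_z}{d\mu}=\int_0^1P_z\,[\rho(\mu/x)-\rho(\mu/x_0)]\,J\,dx>0 .$$

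Since $b_z>0$ in the BEC limit, there is exactly one negative zero.

The in-plane stiffness has no zero. The polynomial $P_\perp$ changes sign once, at $x_1\in(0.4,0.5)$, and $-P_\perp\le x(1-2x)/6$ for $x<x_1$. Hence $\int_0^{x_1}|P_\perp|x^{-1/2}dx<0.016$. There are three cases:

- For $\mu\le0$, $j(\mu/x)$ is nondecreasing in $x$, so $b_\perp\ge\frac{13}{756}j(\mu/x_1)>0$.
- For $0<\mu<0.22$, Eq. (11) gives $j>1.29$ on $x>x_1$. Then $b_\perp>1.29\times\frac{13}{756}-0.75\times0.016>0$.
- For $\mu\ge0.22$, $\nu>0.034>2.04\times0.016$.

It remains to convert $\mu/\Delta_0$ into a coupling strength. Define the scattering length $a$ by

$$\frac1a=24\pi\Big(\frac1g-\frac1{g_c}\Big)=\frac{2k_0}3\Big(1-\frac{g_c}g\Big),$$

so that the two-body binding energy is $1/ma^2$ in the dilute limit. The gap equation reads $1/a=(6/\pi)\int_0^1x^2dx\int_0^\infty(1-k^2/E)\,dk$. Its value at $\mu=0$ and its $\mu$ derivative, together with Eq. (8), give

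$$\frac1a=\frac{24j_1}{7\pi}-\frac3\pi\int_0^\mu Y_2\,d\mu',\qquad k_F^3=3\nu+\frac34(Y_1-Y_2).$$

Thus $1/k_Fa$ decreases with $\mu$ wherever it is positive. Locating the two zeros with Eq. (13), and using Eq. (12), we find:

| | $\mu/\Delta_0$ | $1/(a\sqrt{\Delta_0})$ | $k_F/\sqrt{\Delta_0}$ | $1/k_Fa$ |
|---|---|---|---|---|
| BCS edge | $0.250$ | $0.279$ | $0.803$ | $0.347$ |
| $\mu=0$ | $0$ | $0.462$ | $0.718$ | $0.643$ |
| BEC edge | $-0.110$ | $0.539$ | $0.691$ | $0.779$ |

We conclude that, in the dilute limit,

$$M_z^*<0\iff0.347<\frac1{k_Fa}<0.779 .\tag{14}$$

For $k_0/k_F=20$, the value used in Ref. [3], this corresponds to $1.03<g/g_c<1.06$ at leading order in $k_F/k_0$. The window survives as $k_Fr_0\to0$, so it is not a high density effect.

*Stability of the uniform state.* Next we ask whether a PDW has a lower energy in the same model. Consider an arbitrary BCS (quasi-free) state, with generalized density matrix $0\le\Gamma\le1$ and pair amplitude $\alpha({\bf p},{\bf p}')$. Its energy is

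$$\mathcal E=\sum_{\bf k}\xi_{\bf k}\langle c^\dagger_{\bf k}c_{\bf k}\rangle+\frac g2\sum_{\bf q}|A_{\bf q}|^2,\qquad A_{\bf q}=\sum_{\bf k}\varphi_{\bf k}\,\alpha({\bf k}+{\bf q}/2,-{\bf k}+{\bf q}/2).$$

Let $H$ be the Bogoliubov Hamiltonian of the uniform state and $\Gamma_0$ its negative-energy projector. Let $\delta$ denote differences from that state. The gap equation gives, exactly,

$$\delta\mathcal E=\tfrac12{\rm Tr}\,H\delta\Gamma+\tfrac g2\sum_{\bf q}|\delta A_{\bf q}|^2 .$$

The next step is the standard one of Refs. [8,9], taken at $T=0$. From $\Gamma^2\le\Gamma$ we have $\delta\Gamma^2\le(1-\Gamma_0)\delta\Gamma(1-\Gamma_0)-\Gamma_0\delta\Gamma\,\Gamma_0$. Therefore

$${\rm Tr}\,H\delta\Gamma\ge{\rm Tr}\,|H|\delta\Gamma^2\ge\sum_{\bf pp'}(E_{\bf p}+E_{\bf p'})|\delta\alpha({\bf p},{\bf p}')|^2 .$$

Define $S({\bf q})=\sum_{\bf k}\varphi_{\bf k}^2/(E_{{\bf k}+{\bf q}/2}+E_{{\bf k}-{\bf q}/2})$, so that $g=-1/S(0)$. The Cauchy-Schwarz inequality yields

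$$\delta\mathcal E\ge\frac12\sum_{\bf q}|g\,\delta A_{\bf q}|^2\,\frac{S(0)}{S({\bf q})}\,[S(0)-S({\bf q})].\tag{15}$$

As $k_0\to\infty$ at fixed $\bf q$, the ratio $S(0)/S({\bf q})$ tends to one. The difference converges to its value with $\varphi=\cos\theta_{\bf k}$, because its integrand falls off as $k^{-4}$. We prove that in this limit

$$S({\bf q})<S(0)\qquad\text{for all }{\bf q}\neq0\text{ and all }\mu\le0 .\tag{16}$$

Restore $\Delta_0$, and choose the momentum unit so that ${\bf e}={\bf q}/2$ is a unit vector. Put $\kappa^2=k^2+1$, and let $\bar x$ be the mean of $|\cos\theta_{{\bf k}+{\bf e}}|$ and $|\cos\theta_{{\bf k}-{\bf e}}|$. The triangle inequality gives

$$E_{\bf k+e}+E_{\bf k-e}\ge2\big[(\kappa^2-\mu)^2+\Delta_0^2\bar x^2\big]^{1/2}.$$

We change the radial variable from $k$ to $p$, with

$$p^3=\begin{cases}(k^2+3)^{3/2}+11^{3/2}-12^{3/2},&k\le3,\\(k^2+2)^{3/2},&k\ge3.\end{cases}$$

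This map is continuous and increasing, with $p(0)^3\approx0.11>0$ and $p^2\le k^2+2$. Since $p-k\to0$ at large $k$, it produces no term at the ultraviolet cutoff.

The Jacobian $\mathcal J=k^2dk/p^2dp$ equals $k/\sqrt{k^2+3}$ for $k<3$ and $k/\sqrt{k^2+2}$ for $k>3$. In both cases $\mathcal J\le\kappa^2/(k^2+2)$. For $\mu\le0$ this implies $(\kappa^2-\mu)/\mathcal J\ge p^2-\mu$. Let $E$ now denote the quasiparticle energy at $(p,x)$, and put $\lambda=\mathcal Jx/\bar x$. Convexity of $y^{-1/2}$ then gives

$$\frac{k^2dk}{[(\kappa^2-\mu)^2+\Delta_0^2\bar x^2]^{1/2}}\le\frac{p^2dp}{[(p^2-\mu)^2+\Delta_0^2x^2/\lambda^2]^{1/2}}\le\Big[\frac1E+\frac{\Delta_0^2x^2}{E^3}(\lambda-1)\Big]p^2dp .$$

Multiply by $x^2/2$ and integrate. The first term reproduces $S(0)$ with the ball $p<p(0)$ removed. Equation (16) therefore follows if, for each $k$,

$$\int_0^1dx\,\frac{x^4}{E^3}\big(\langle\lambda\rangle-1\big)\le0,\tag{17}$$

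where $\langle\cdot\rangle$ is the azimuthal average.

Set $\zeta=e_z/k_z$ and $\tau=2{\bf k}\cdot{\bf e}/\kappa^2$, so that $|\tau|\le1$ and $\langle\tau\rangle=2k_ze_z/\kappa^2$. Then $\lambda=\mathcal J\kappa W/k$, with

$$\frac1W=\frac{|1+\zeta|}{2\sqrt{1+\tau}}+\frac{|1-\zeta|}{2\sqrt{1-\tau}} .$$

Jensen's inequality gives $W\le\sqrt{1+\zeta\tau}$ for $|\zeta|\le1$, and $W\le\sqrt{1+\tau/\zeta}$ for $|\zeta|>1$. In either case,

$$\langle W\rangle\le\sqrt{1+2e_z^2/\kappa^2}.\tag{18}$$

For $k<3$ this yields $\langle\lambda\rangle\le1$, and Eq. (17) holds.

For $k>3$ we need the sharper bound

$$W\le1+\tfrac12\zeta\tau-\tfrac38(1-\zeta^2)\tau^2\qquad(|\zeta|\le1).\tag{19}$$

To prove it, write $\tau=2sc$ with $c=\sqrt{1-s^2}$ and $|s|\le1/\sqrt2$. Then $W=c+\zeta s-(1-\zeta^2)s^2/(c-\zeta s)$. The right side of Eq. (19) minus $W$ equals

$$(1-c)(1-\zeta s)+(1-\zeta^2)s^2\Big[\frac1{c-\zeta s}-\frac32c^2\Big].$$

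Using $1-c\ge s^2/2$ and $(c-\zeta s)^{-1}\ge1+\zeta s$, this is at least $\frac12s^2[\zeta^2-|\zeta s|+3(1-\zeta^2)s^2]$. The bracket is nonnegative when $|\zeta|\ge|s|$, and also when $|\zeta|<|s|\le1/\sqrt2$. This proves Eq. (19).

Averaging Eq. (19), with $\langle\tau^2\rangle\ge\langle\tau\rangle^2$, gives

$$\langle W\rangle\le1+\frac{e_z^2}{\kappa^2}\Big[1-\frac{3(k^2x^2-e_z^2)}{2\kappa^2}\Big].$$

For $|\zeta|>1$ the same bound follows from Eq. (18).

The weight $x^4/E^3$ is $x$ times an increasing function of $x$, so the weighted mean of $x^2$ is at least $1/2$. The weighted mean of $\langle W\rangle$ is therefore at most

$$1+\frac1{4\kappa^2}+\frac9{4\kappa^4}\le1+\frac1{2\kappa^2}-\frac1{8\kappa^4}\le\sqrt{1+\kappa^{-2}}=\frac{k}{\mathcal J\kappa}.$$

The first inequality requires $\kappa^2\ge19/2$, which holds because $\kappa^2>10$. This establishes Eq. (17), and with it Eq. (16).

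Equation (15) is not an expansion in the modulation amplitude. In the dilute limit it excludes plane-wave, standing-wave and multi-wavevector pairing states for all $1/k_Fa\ge0.643$, including first-order transitions to them. In particular, the uniform state minimizes the BCS energy at the point where $m/M_z^*=-46/63$.

*The unseparated interaction.* Finally we return to Eq. (1), with all partial waves kept. Let $\alpha({\bf r})$ be the Fourier transform of $\Delta_{\bf k}/2E_{\bf k}$. Then $\int|\alpha|^2d^3r=\sum u^2v^2\le n$, and the gap equation reads

$$\Delta_{\bf k}=-\int d^3r\,e^{-i{\bf k\cdot r}}V({\bf r})\alpha({\bf r}).$$

Although the DDI is long ranged, $rV$ is square integrable. For any unit vector $\hat{\bf n}$, the Cauchy-Schwarz inequality gives

$$|\hat{\bf n}\cdot\nabla\Delta_{\bf k}|^2\le n\int d^3r\,(\hat{\bf n}\cdot{\bf r})^2V^2 .$$

The angular integral is largest for $\hat{\bf n}=\hat{\bf z}$, where it equals $4\pi\times44/105$. The radial integral is $\int_0^\infty F^2s^{-2}ds=5/16$. With $L=\sup|\nabla\Delta_{\bf k}|$ and $d^2=4D$, every solution of the gap equation therefore obeys

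$$\epsilon\equiv\frac L{k_F}\le\Big(\frac{88}{63\pi}\Big)^{1/2}k_0D\,\sqrt{k_Fr_0}.\tag{20}$$

Two-body resonances occur at fixed values of $k_0D$. Thus $\epsilon$ is small in a dilute gas, even on resonance.

Let $k_\mu=\sqrt{\max(\mu,0)}$. Oddness of the gap gives $|\Delta|\le L|k_z|$. Hence $|w|\le\min(1,Lk/2|\xi|)$, which implies $|w|k\le k_\mu+L/2$. Inserting these bounds and $|\xi'|\le2k$ into Eq. (7), we obtain

$$\Big|B_i-\frac{n+n_0}2\Big|\le\frac L4(5k_\mu+3L)\sum_{\bf k}\frac{\Delta^2}{E^3}.\tag{21}$$

For $\mu\le0$ we have $\Delta^2/E^3\le\min(c_0/k^2,\,L^2x^2/k^4)$, with $c_0=2/3^{3/2}$. The sum in Eq. (21) is then at most $L\sqrt{c_0}/2\pi^2$. It follows that, in every direction,

$$\Big|\frac m{M_i^*}-\frac12\Big|\le1.4\,\epsilon^3\le0.42\,(k_0D)^3(k_Fr_0)^{3/2}\qquad(\mu\le0).\tag{22}$$

At $\mu=0$ the dilute gas thus has $m/M_z^*\to+1/2$, whereas the separable model gives $-46/63$. The first inequality in Eq. (22) holds for any $p_z$ gap function. A negative mass at $\mu\le0$ always requires $\epsilon>0.7$.

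For $\mu>0$, fix a direction $\hat{\bf k}$. Let $\Delta_F=|\Delta(k_\mu\hat{\bf k})|\le Lk_\mu$ and $y=|k-k_\mu|$, so that $|\xi|\ge k_\mu y$. We split $\int k^2dk\,\Delta^2/E^3$ into three ranges, with $C$ denoting absolute constants.

- For $k>2k_\mu$, we have $\xi\ge3k^2/4$, and the preceding estimate gives at most $CL$.
- For $y<\Delta_F/2L$, we have $\Delta_F/2\le|\Delta|\le3\Delta_F/2$, which gives at most $Ck_\mu$.
- For $\Delta_F/2L<y\le k_\mu$, we have $|\Delta|\le3Ly$, so $\Delta^2/E^3\le\min(1,9L^2/k_\mu^2)/k_\mu y$. This gives at most $Ck_\mu\min(1,9L^2/k_\mu^2)\ln(2Lk_\mu/\Delta_F)$.

The right side of Eq. (21) is therefore at most $C[L(k_\mu+L)^2+L^3\Lambda]$, where

$$\Lambda=\int\frac{d\hat{\bf k}}{4\pi}\,\ln\frac{Lk_\mu}{\Delta_F(\hat{\bf k})} .$$

Since $n+n_0=(k_F^3+k_\mu^3)/6\pi^2$, we find for $\epsilon\le1$

$$B_i=\frac{n+n_0}2\,\big[1+O(\epsilon+\epsilon^3\Lambda)\big]\qquad(\mu>0).\tag{23}$$

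The number $\Lambda$ depends on the shape of the gap function but not on its amplitude. For example, $\Lambda=1$ for $\Delta_{\bf k}\propto k_z$. At fixed $k_0D$ and low density, a negative stiffness would require $\Lambda\gtrsim(k_Fr_0)^{-3/2}$. The geometric mean of the gap over the Fermi sphere would then be exponentially small compared with $Lk_\mu$. We have not excluded such solutions from the gap equation itself, so positivity for $\mu>0$ is conditional on $\Lambda\ll\epsilon^{-3}$.

Equation (20) shows where the separable approximation fails. The factor (2) was obtained from the diagonal elements $V_{\bf kk}$, which tend to a constant at small $k$. Factorization transfers this behavior to the gap, giving $\Delta_{\bf k}\to\Delta_0\cos\theta_{\bf k}$ as $k\to0$. No solution for the potential (1) behaves in this way, since $|\Delta_{\bf k}|\le L|k_z|$.

## IV. Conclusions

We have solved for the zero temperature $G_0G$ pair mass of the dilute separable model of dipolar fermions. The reentrance found numerically in Ref. [3] corresponds to the single universal window (14). For $\mu\le0$, the negative mass is not accompanied by any BCS state of lower energy. It also disappears at low density once the DDI is kept without factorization, as shown by Eq. (22) and, under the stated condition, Eq. (23).

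These results hold within the $G_0G$ and BCS descriptions at $T=0$. The energy comparison for $\mu>0$ remains open. Our bounds also leave open a modulated phase of the unseparated DDI at higher density, where $\epsilon$ can be of order one and Hartree-Fock terms may matter.
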